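\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{countsagain}{Theorem \ref{thm:counts}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\MI}{\mathbb{I}}

\title{Sharp Fubini Conditions for Sparse Hypergraph Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Towsner proved the removal lemma for a $k$-uniform hypergraph $K$ relative to any ambient hypergraph in which extension counts are concentrated for all configurations with at most $4^k|K|$ edges. We show that $O_k(\Delta^k)$ edges suffice when each vertex of $K$ has at most $\Delta$ neighbors, however large $K$ is, and that this order of growth is optimal. For every complete hypergraph $K$ we find the exact number of edges needed.
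\end{abstract}

\section{Introduction}

A relative removal lemma replaces the complete hypergraph by a sparse one satisfying a pseudorandomness hypothesis, and the lemma is stronger the less that hypothesis demands. In this paper we consider Towsner's hypothesis \cite{Tow}, an approximate form of Fubini's theorem, and ask how large the configurations appearing in it have to be.

\subsection{How Much Pseudorandomness Does Removal Need?}

The hypergraph removal lemma \cite{Gow,NRS,RSk} extends the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RSz}. It says that a $k$-uniform hypergraph, or \emph{$k$-graph}, with few copies of a fixed $K$ can be made $K$-free by deleting few edges. In the relative version the hypergraph lies inside an ambient $k$-graph $\Gamma$, and ``few'' is measured against $\Gamma$.

For random $\Gamma$ this is well understood \cite{CG,BMS,ST}. For deterministic $\Gamma$ there are results for jumbled graphs \cite{KRSS,CFZ14}, and two kinds of result for hypergraphs. Conlon, Fox and Zhao \cite{CFZ15}, improving on Tao \cite{TaoG}, assume that each subhypergraph of a certain blow-up of $K$ has as many copies in $\Gamma$ as it would have in a random hypergraph. Towsner makes no comparison with a random hypergraph. He asks only that most partial copies of a small configuration extend in about the same number of ways.

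\begin{definition}[\cite{Tow}]\label{def:ccc}
$\Gamma$ is \emph{$(\zeta,d)$-ccc} (it \emph{consistently counts copies}) if the following holds for every $k$-graph $F$ with at most $d$ edges and $kd$ vertices, and all $W\subseteq U\subseteq V(F)$. For all but a $\zeta$-fraction of the homomorphisms $a:F[W]\to\Gamma$, if $x$ is a uniformly random extension of $a$ to $F[U]$, then the number of extensions of $x$ to $F$ has variance less than $\zeta$ times the square of its mean.
\end{definition}

Our upper bounds use this only for $W=\emptyset$ and for $F$ having a homomorphism to $\Gamma$. Our lower bounds verify it in full.

Say that $d\geq 1$ \emph{suffices} for $K$ if for every $\epsilon>0$ there are $\delta,\zeta>0$ such that:
\begin{quote}
Whenever $\Gamma$ is $(\zeta,d)$-ccc and $A\subseteq\Gamma$ has $\hom(K,A)<\delta\hom(K,\Gamma)$, there is an $L\subseteq A$ with $|L|\leq\epsilon|\Gamma|$ and $\hom(K,A\setminus L)=0$.
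\end{quote}
Let $d(K)$ be the least $d$ which suffices. The main theorem of \cite{Tow} is
\[d(K)\leq 4^k|K|,\]
where $|K|$ is the number of edges. This is not contained in \cite{CFZ15}. For instance, Sah, Sawhney, Tidor and Zhao \cite{SSTZ} construct graphs in which the normalized density of every $F$ tends to $e^{-\triangle(F)}$, where $\triangle(F)$ counts triangles. By Lemma \ref{lem:converse} these graphs are $(o(1),d)$-ccc for every $d$, although their triangle count is not that of a random graph.

\subsection{A Local Approach}

Throughout, $k\geq2$ and $K$ has at least one edge. Two distinct vertices are \emph{neighbors} if they lie in a common edge, and $\Delta(K)$ is the largest number of neighbors of a vertex. Put
\[d^*(K)=\max_{e\in K}\sum_{f\in K}2^{|e\cap f|}\leq 2^{k-1}(|K|+1).\]
This is the largest number of edges obtained by doubling the vertices of one edge of $K$. Our main theorem is the following.

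\begin{theorem}\label{thm:main}
For every $k$-graph $K$,
\[d(K)\leq\min\{d^*(K),\ 2^{k+4}\Delta(K)^k\}.\]
\end{theorem}

The second bound does not involve the size of $K$. Thus one value of $d$ gives removal for all $K$ of bounded degree. Both bounds are sharp, in the following senses.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item If $K$ is the complete $k$-graph on $m>k$ vertices, then
\[d(K)=d^*(K)=\sum_{j=0}^k2^j\binom kj\binom{m-k}{k-j}.\]
\item If some vertex of $K$ lies in $D$ edges, then $d(K)\geq D/2$.
\item If $K$ is a graph of average degree $D$, then $d(K)\geq D^2/4$.
\end{enumerate}
\end{theorem}

So the threshold for triangles is exactly $8$, where the bound of \cite{Tow} is $48$. For the graph $K_m$ it is $\binom{m+2}2-2$. The largest value of $d(K)$ subject to $\Delta(K)\leq\Delta$ has order $\Delta^k$ for fixed $k$. Every $\Delta$-regular graph satisfies $\Delta^2/4\leq d(K)\leq64\Delta^2$. Finally, $d(K)$ is bounded on a class of $k$-graphs if and only if the class has bounded degree.

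The degree bound rests on a local-to-global principle, which we believe is new even for ambient hypergraphs with random-like counts. Write $t(F,\Gamma)$ for the homomorphism density of $F$, and $p$ for that of a single edge.

\begin{theorem}\label{thm:counts}
Suppose a sequence of nonempty $k$-graphs $\Gamma$ satisfies $t(F,\Gamma)=(1+o(1))p^{|F|}$ for every $F$ with at most $16\Lambda^k$ edges. Then the same estimate holds for every fixed $F$ with $\Delta(F)\leq\Lambda$.
\end{theorem}

No relation between $p$ and the error terms is assumed.

\subsection{Outline and Comparison to Earlier Work}

Section \ref{sec:predicted} attaches to each $F$ a predicted density $Z(F)$, which takes the place of $p^{|F|}$. We say that $\Gamma$ \emph{factors} on $F$ when the prediction is asymptotically right.

Section \ref{sec:removal} proves removal whenever $\Gamma$ factors on the subhypergraphs of the weak $2$-blow-ups of $K$. For an unweighted $\Gamma$, the hypothesis of \cite{CFZ15} is the special case in which these densities are $(1+o(1))p^{|F|}$. The proof is the densification argument of \cite{CFZ15}, adapted to densities which need not be random-like. Section \ref{sec:fubini} derives factorization from consistent counting.

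Section \ref{sec:local} contains the main new argument, an entropy inequality which shows that factorization is a local property. Allen, Davies and Skokan \cite{ADS} obtain \emph{lower} bounds for bounded-degree patterns from random-like counts of configurations of bounded size. We also need an upper bound, since copies in $A$ are compared with $\hom(K,\Gamma)$. Upper bounds in terms of small complete bipartite graphs are known for regular bipartite graphs, by the entropy method of Kahn and of Galvin and Tetali \cite{Kahn,GT}, and for all triangle-free graphs \cite{SSSZ}. Our argument allows triangles and any uniformity.

Section \ref{sec:lower} proves Theorem \ref{thm:sharp}. It amplifies a small perturbation by taking tensor powers, an idea used for triangles in \cite{SSTZ}.

\section{Notation}

The ambient $k$-graph $\Gamma$ has vertex set $G$ of size $n$. As in \cite{Tow}, $x_I$ is the restriction of a tuple $x\in G^V$ to $I\subseteq V$. An expectation without a subscript is uniform. We write $t(F)=t(F,\Gamma)=\hom(F,\Gamma)/n^{|V(F)|}$, and $\mu_F$ for the uniform measure on homomorphisms from $F$ to $\Gamma$. Let $\gamma$ be the indicator function of the ordered edges of $\Gamma$, let $p=\E\gamma$, and let $\nu=\gamma/p$. For a single edge $e$, the measure $\mu_e$ has density $\nu$.

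We write $N(v)$ for the set of neighbors of $v$, and $I+v$ for $I\cup\{v\}$. There are two ways of doubling a $k$-graph $F$, given $I\subseteq V(F)$.
\begin{itemize}
\item $F\cup_IF$ consists of two copies of $F$ glued along the induced subhypergraph $F[I]$.
\item $F^{+I}$ replaces each $i\in I$ by two twins $i^0,i^1$, and each edge $f$ by its $2^{|f\cap I|}$ copies. For $\omega\in\{0,1\}^I$, a tuple $x$ indexed by $V(F^{+I})$ gives a tuple $x^\omega$ indexed by $V(F)$.
\end{itemize}
For $e\in K$, the \emph{weak $2$-blow-up} \cite{CFZ15} is $K_e=(K\cup_eK)^{+e}$. It is a union of two copies of $K^{+e}$, each with at most $d^*(K)$ edges, and $\Delta(K_e)\leq2\Delta(K)$.

Suppose $t(F)>0$. For a homomorphism $x$ of $F[I]$, let $r_{F,I}(x)$ be its number of extensions to $F$, divided by the average of that number. This is the density of the marginal of $\mu_F$ on $I$ with respect to $\mu_{F[I]}$, and
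\begin{equation}\label{eq:var}
\E_{\mu_{F[I]}}(r_{F,I}-1)^2=\frac{t(F\cup_IF)\,t(F[I])}{t(F)^2}-1.
\end{equation}

Let $e$ be a $k$-set of coordinates. A function is \emph{$e$-split} if it is a product $\prod_{j\in e}\beta_j$, where $\beta_j$ takes values in $[0,1]$ and does not depend on $x_j$. For $h:G^e\to\mathbb{R}$, the cut norm $\|h\|_\square$ is the supremum of $|\E h\beta|$ over $e$-split $\beta$ on $G^e$. It is attained when the $\beta_j$ are indicator functions, in which case $\beta$ is the indicator of a \emph{cylinder intersection}.

We work with sequences of ambient hypergraphs and suppress the index. Asymptotic notation refers to this sequence, with all configurations fixed.

\section{Predicted Densities}\label{sec:predicted}

If two vertices of $F$ are not neighbors, consistent counting suggests that they can be embedded independently once the other vertices are in place. So the density of $F$ should be built from those parts of $F$ which contain no such pair.

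\begin{definition}
A $k$-graph is \emph{covering} if any two of its vertices are neighbors. For $t(F)>0$, define
\[c(F)=\sum_{I\subseteq V(F)}(-1)^{|V(F)\setminus I|}\log t(F[I]),\qquad
z(F)=\sum_{Q:\ F[Q]\text{ covering}}c(F[Q]),\]
and $Z(F)=e^{z(F)}$. We say $\Gamma$ \emph{factors} on $F$ if $t(F)>0$ and $t(F)=(1+o(1))Z(F)$.
\end{definition}

By M\"obius inversion, $\log t(F)$ is the sum of $c(F[Q])$ over \emph{all} $Q\subseteq V(F)$. Note that $c$ vanishes on edgeless hypergraphs and equals $\log p$ on a single edge.

Suppose $V(F)=U_1\cup U_2$ and every edge lies in $U_1$ or in $U_2$. Then so does every $Q$ with $F[Q]$ covering, and therefore
\begin{equation}\label{eq:glue}
Z(F)\,Z(F[U_1\cap U_2])=Z(F[U_1])\,Z(F[U_2]).
\end{equation}

\begin{lemma}\label{lem:marginal}
If $\Gamma$ factors on $F$, $F[I]$ and $F\cup_IF$, then $r_{F,I}\to1$ in $L^2(\mu_{F[I]})$. Moreover, the marginals of $\mu_F$ and $\mu_{F\cup_IF}$ on $I$ are within $o(1)$ of $\mu_{F[I]}$ in total variation.
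\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:var} and \eqref{eq:glue}. The two marginals have densities proportional to $r_{F,I}$ and $r_{F,I}^2$.
\end{proof}

\section{Hypergraph Removal}\label{sec:removal}

We first show that a single edge of a configuration is invisible to functions which do not see all of its vertices at once.

\begin{lemma}\label{lem:invisible}
Let $T'$ be a $k$-graph, let $e\in T'$, and let $T$ be $T'$ with the edge $e$ deleted. Suppose $\Gamma$ factors on every subhypergraph of $(T')^{+e}$. Then, uniformly over $e$-split functions $\beta$ on $G^{V(T)}$,
\[\E_{\mu_{T'}}\beta=\E_{\mu_T}\beta+o(1).\]
\end{lemma}
\begin{proof}
Put $\theta=Z(T)/Z(T')$ and $h=\theta\gamma-1$. For $I\subseteq e$, define
\[q_I=\frac1{Z(T^{+I})}\,\E\Bigg[\prod_{\omega\in\{0,1\}^I}\Big(h(x^\omega_e)\prod_{j\in e\setminus I}\beta_j(x^\omega)\Big)\prod_{f\in T^{+I}}\gamma(x_f)\Bigg].\]
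Since $\Gamma$ factors on $T$ and $T'$, it is enough to show that $q_\emptyset=o(1)$.

Let $j\in e\setminus I$. The factors $\beta_j(x^\omega)$ do not depend on $x_j$. Apply Cauchy--Schwarz in the variables other than $x_j$, using the edges of $T^{+I}-j$ as a weight and bounding the factors $\beta_j(x^\omega)$ by $1$. This gives
\[q_I^2\,Z(T^{+I})^2\leq t(T^{+I}-j)\,Z(T^{+(I+j)})\,q_{I+j}.\]
Now $T^{+(I+j)}$ is two copies of $T^{+I}$ glued along $T^{+I}-j$. So \eqref{eq:glue} yields $q_I^2\leq(1+o(1))q_{I+j}$, and it remains to show that $q_e=o(1)$.

Let $S$ be a subset of the $2^k$ copies of $e$. We claim that
\[z(T^{+e}\cup S)-z(T^{+e})=|S|\,(z(T')-z(T)).\]
Indeed, a vertex set contributes to the left side only if it contains a member of $S$ and contains no two twins. It then contains exactly one member of $S$. That member together with $V(T)\setminus e$ induces a copy of $T'$ in the first hypergraph and a copy of $T$ in the second. This proves the claim. Expanding the product of the $h$'s, we obtain
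\[q_e=\sum_S(-1)^{2^k-|S|}\,\frac{\theta^{|S|}\,t(T^{+e}\cup S)}{Z(T^{+e})}=\sum_S(-1)^{2^k-|S|}(1+o(1))=o(1).\qedhere\]
\end{proof}

For the rest of this section, $V=V(K)$ and we assume:
\begin{quote}
$(*)$\quad For every $e\in K$, $\Gamma$ factors on every subhypergraph of $K_e$.
\end{quote}
Taking $T'$ to be a single edge in Lemma \ref{lem:invisible} gives $\|\nu-1\|_\square=o(1)$.

\begin{theorem}[Counting]\label{thm:counting}
Assume $(*)$. Let $f_e,g_e:G^e\to[0,1]$ satisfy $\|\nu f_e-g_e\|_\square=o(1)$ for each $e\in K$. Then
\[\E_{\mu_K}\prod_{e\in K}f_e=\E\prod_{e\in K}g_e+o(1).\]
\end{theorem}
\begin{proof}
We prove a more general statement for every $H\subseteq K$ on the vertex set $V$:
\begin{quote}
If $\|\nu f_e-g_e\|_\square=o(1)$ for $e\in H$, and $f_e=g_e$ for $e\in K\setminus H$, then $\E_{\mu_H}\prod_{e\in K}f_e=\E\prod_{e\in K}g_e+o(1)$.
\end{quote}
We use induction on $|H|$, the case $H=\emptyset$ being trivial. Fix $e\in H$ and let $R=H\setminus\{e\}$. The function $\Phi=\prod_{e'\in K\setminus\{e\}}f_{e'}$ is $e$-split. Let $u(x_e)$ be its average over the extensions of $x_e$ to a homomorphism of $R$, or $0$ if there are none. Let
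\[\tilde u(x_e)=\E_{x_{V\setminus e}}\prod_{e'\in K\setminus\{e\}}g_{e'}.\]
Both functions take values in $[0,1]$, and $\tilde u$ is an average of $e$-split functions.

Apply the inductive hypothesis to $R$, with both $f_e$ and $g_e$ replaced by an arbitrary $\psi:G^e\to[0,1]$. By Lemma \ref{lem:marginal}, the marginal of $\mu_R$ on $e$ is nearly uniform, so $\E\psi u=\E\psi\tilde u+o(1)$. Taking for $\psi$ the indicators of $u>\tilde u$ and of $u<\tilde u$, we find that $\E(u-\tilde u)^2=o(1)$.

We now transfer this estimate to $\mu_e$. Let $T=R\cup_eR$ and $T'=H\cup_eH$. Write $y,y'$ for the two copies of $x_{V\setminus e}$, and set
\[b=\big(\Phi(x_e,y)-\tilde u(x_e)\big)\big(\Phi(x_e,y')-\tilde u(x_e)\big).\]
Under either $\mu_T$ or $\mu_{T'}$, the conditional expectation of $b$ given $x_e$ is $(u-\tilde u)^2$. Also, $b$ is a signed sum of four averages of $e$-split functions. Lemmas \ref{lem:marginal} and \ref{lem:invisible} therefore give
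\[\E_{\mu_e}(u-\tilde u)^2=\E_{\mu_{T'}}b+o(1)=\E_{\mu_T}b+o(1)=\E(u-\tilde u)^2+o(1)=o(1).\]
Using Lemma \ref{lem:marginal} once more, and then the assumption on the cut norm,
\[\E_{\mu_H}f_e\Phi=\E_{\mu_e}f_eu+o(1)=\E\,\nu f_e\tilde u+o(1)=\E\,g_e\tilde u+o(1).\qedhere\]
\end{proof}

We deduce removal as in \cite{CFZ15}, from two published results. The first is Tao's form \cite{TaoV} of the dense removal lemma, as stated in \cite[Theorem 2.11]{CFZ15}.

\begin{theorem}\label{thm:dense}
For every $K$ and $\epsilon_0>0$ there are $\delta_0>0$ and $M$ with the following property. If $g_e:G^e\to[0,1]$ satisfy $\E\prod_{e\in K}g_e\leq\delta_0$, then there are sets $B_e\subseteq G^e$, each a disjoint union of at most $M$ cylinder intersections, such that $\E g_e1_{B_e}\leq\epsilon_0$ and every $x\in G^V$ has $x_e\in B_e$ for some $e\in K$.
\end{theorem}

The second is a consequence of the sparse weak regularity lemma \cite[Theorem 2.16]{CFZ15}.

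\begin{theorem}\label{thm:model}
For every $k$ and $\eta>0$ there is an $\eta'>0$ such that, if $\|\nu-1\|_\square\leq\eta'$ and $0\leq h\leq\nu$, then $\|h-g\|_\square\leq\eta$ for some $g:G^k\to[0,1]$.
\end{theorem}

\begin{theorem}\label{thm:removal}
For every $K$ and $\epsilon>0$ there is a $\delta>0$ with the following property. Let $A\subseteq\Gamma$ be a sequence satisfying $(*)$ and $\hom(K,A)<\delta\hom(K,\Gamma)$. Then eventually there is an $L\subseteq A$ with $|L|\leq\epsilon|\Gamma|$ and $\hom(K,A\setminus L)=0$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:dense} with $\epsilon_0=\epsilon/(2\,k!\,|K|)$, and let $\delta=\delta_0/2$. Theorem \ref{thm:model} provides $g_e:G^e\to[0,1]$ with $\|\nu1_A-g_e\|_\square=o(1)$. By Theorem \ref{thm:counting}, eventually $\E\prod g_e\leq\delta_0$, so we obtain sets $B_e$. They satisfy $\E\,\nu1_A1_{B_e}\leq\epsilon_0+M\cdot o(1)$.

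Let $L$ consist of the edges of $A$ having an ordering which lies in some $B_e$. Then $\hom(K,A\setminus L)=0$. Since $pn^k=k!\,|\Gamma|$, we have $|L|\leq k!\,|\Gamma|\,|K|\,(\epsilon_0+o(1))$, which is eventually at most $\epsilon|\Gamma|$.
\end{proof}

\section{Consistent Counting and Factorization}\label{sec:fubini}

Taking $W=\emptyset$ in Definition \ref{def:ccc} shows that if $\Gamma$ is $(o(1),d)$-ccc, then \eqref{eq:var} is $o(1)$ whenever $|F|\leq d$ and $t(F)>0$. The bound on the number of vertices is harmless, because isolated vertices do not affect \eqref{eq:var}.

\begin{lemma}\label{lem:cccfactors}
Let $\Gamma$ be $(o(1),d)$-ccc and let $t(F)>0$. Suppose $V(F)=U_1\cup U_2$, every edge lies in $U_1$ or $U_2$, and each $F[U_i]$ has at most $d$ edges. Then $\Gamma$ factors on $F$. In particular, this holds if $|F|\leq d$.
\end{lemma}
\begin{proof}
Put $I=U_1\cap U_2$. By Cauchy--Schwarz,
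\begin{equation}\label{eq:tglue}
\frac{t(F)\,t(F[I])}{t(F[U_1])\,t(F[U_2])}=\E_{\mu_{F[I]}}\,r_{F[U_1],I}\,r_{F[U_2],I}=1+o(1).
\end{equation}
Let $E$ have at most $d$ edges and $t(E)>0$, and suppose it has two distinct vertices $u,w$ which are not neighbors. Group the terms of $c(E)$ in fours, indexed by $J$, $J+u$, $J+w$, $J+u+w$ with $u,w\notin J$. By \eqref{eq:tglue}, applied to $E[J+u+w]$, each group is $o(1)$. So $c(E)=o(1)$.

M\"obius inversion now shows that $\Gamma$ factors on $F[U_1]$, $F[U_2]$ and $F[I]$. Comparing \eqref{eq:tglue} with \eqref{eq:glue} completes the proof.
\end{proof}

For the lower bounds we need to know that the parameters $W$ add nothing.

\begin{lemma}\label{lem:converse}
Suppose that $t(F)>0$ and \eqref{eq:var} is $o(1)$ for all $F$ with $|F|\leq d$ and all $I$. Then $\Gamma$ is $(o(1),d)$-ccc.
\end{lemma}
\begin{proof}
Fix $F$ and $W\subseteq U\subseteq V(F)$. Let $v(a)$ be the average of $(r_{F,U}-1)^2$ over the extensions of $a$ to $F[U]$, or $0$ if there are none. Then
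\[\E_{\mu_{F[W]}}\,r_{F[U],W}\,v=\E_{\mu_{F[U]}}(r_{F,U}-1)^2=o(1).\]
Since $r_{F[U],W}\to1$ in probability, all but a $o(1)$-fraction of the $a$ have extensions and satisfy $v(a)=o(1)$. For such an $a$, the function $r_{F,U}$ has conditional mean $1+o(1)$ and conditional variance $o(1)$.
\end{proof}

\section{Factorization is Local}\label{sec:local}

We now show that small configurations control all configurations of bounded degree.

\begin{theorem}\label{thm:local}
Let $\Lambda\geq1$ be an integer, and let $F$ satisfy $\Delta(F)\leq\Lambda$ and $t(F)>0$. Suppose $\Gamma$ factors on every $k$-graph which has at most $16\Lambda^k$ edges and a homomorphism to $F$. Then $\Gamma$ factors on $F$.
\end{theorem}

The danger is that most homomorphisms of $F$ might pass through a few exceptional places in $\Gamma$. We measure this with entropy. Write $V=V(F)$, let $X$ have law $\mu_F$, and define
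\[\mathcal D(I)=z(F[I])+|I|\log n-\Ent(X_I)\qquad(I\subseteq V).\]
Thus $\mathcal D(\emptyset)=0$, $\mathcal D(\{u\})\geq0$, and $\mathcal D(V)=z(F)-\log t(F)$. If $\Gamma$ factors on $F[I]$, then $\mathcal D(I)$ is within $o(1)$ of the relative entropy of $X_I$ with respect to $\mu_{F[I]}$.

If $\mathcal D$ were supermodular, its nonnegativity on singletons would give $\mathcal D(V)\geq0$. We show that it is close enough to supermodular. For a set function $\mathcal D$ and distinct $u,w\notin P$, write
\[\mathcal D_u(P)=\mathcal D(P+u)-\mathcal D(P),\qquad \mathcal D_{uw}(P)=\mathcal D_u(P+w)-\mathcal D_u(P).\]
Define $z_u(P)$ and $z_{uw}(P)$ in the same way from $I\mapsto z(F[I])$. Then
\[\mathcal D_u(P)=z_u(P)+\log n-\Ent(X_u\mid X_P),\qquad \mathcal D_{uw}(P)=z_{uw}(P)+\MI(X_u;X_w\mid X_P),\]
where $\MI$ denotes mutual information. Put $s=3\Lambda$. In the next two lemmas we assume the hypotheses of Theorem \ref{thm:local}.

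\begin{lemma}\label{lem:second}
If $u$ and $w$ are not neighbors, then $\mathcal D_{uw}(P)\geq0$. If they are neighbors and $B=P\cap(N(u)\cup N(w))$, then
\[\mathcal D_{uw}(P)\geq-\frac{\mathcal D_u(P)+\mathcal D_w(P)}s-\frac{\mathcal D(B)}{s^2}-o(1).\]
\end{lemma}
\begin{proof}
In the first case $z_{uw}(P)=0$. In the second, form $F'$ from $F[B+u+w]$ by replacing each of $u$ and $w$ with $s$ twins. In $F$, a vertex lies in at most $\Lambda^{k-1}$ edges and a pair lies in at most $\Lambda^{k-2}$. Also $|B|\leq2\Lambda$. Hence
\[|F'|\leq s^2\Lambda^{k-2}+2s\Lambda^{k-1}+\Lambda^k=16\Lambda^k,\]
and $\Gamma$ factors on $F'$. A covering set contains no two twins, and a covering set containing $u$ lies in $N(u)+u$, and similarly for $w$. Therefore
\begin{equation}\label{eq:zblow}
z(F')=z(F[B])+sz_u(P)+sz_w(P)+s^2z_{uw}(P).
\end{equation}

We build a random homomorphism of $F'$ by the usual entropy construction for complete bipartite graphs (see \cite{Sze}). In this paragraph, all laws and entropies are conditional on $X_P$. Sample $Y'_0$ from the law of $X_w$. Given $Y'_0$, sample $Y=(Y_1,\ldots,Y_s)$ independently from the law of $X_u$ given $X_w=Y'_0$. Given $Y$, sample $Y'=(Y'_1,\ldots,Y'_s)$ independently from the conditional law of $Y'_0$. Each pair $(Y_i,Y'_j)$ has the law of $(X_u,X_w)$, and
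\begin{align*}
\Ent(Y,Y')&=s\Ent(Y,Y'_0)-(s-1)\Ent(Y)\\
&\geq s\big(\Ent(X_w)+s\Ent(X_u\mid X_w)\big)-s(s-1)\Ent(X_u)\\
&=s\Ent(X_u)+s\Ent(X_w)-s^2\MI(X_u;X_w).
\end{align*}

It follows that $(X_B,Y,Y')$ is always a homomorphism of $F'$. Its entropy is at least $\Ent(X_B)+\Ent(Y,Y'\mid X_P)$, and at most
\[\log\hom(F',\Gamma)=z(F')+(|B|+2s)\log n+o(1).\]
Substituting \eqref{eq:zblow} gives $\mathcal D(B)+s\mathcal D_u(P)+s\mathcal D_w(P)+s^2\mathcal D_{uw}(P)\geq-o(1)$.
\end{proof}

The errors in this lemma involve $\mathcal D$ itself. To absorb them we add all the vertices at the same rate, using the multilinear extension familiar from submodular optimization \cite{CCPV}.

\begin{lemma}\label{lem:global}
For every $B\subseteq V$, we have $\mathcal D(V)\geq\frac19\max\{\mathcal D(B),0\}-o(1)$.
\end{lemma}
\begin{proof}
For $y\in[0,1]^V$, let $\phi(y)=\E\,\mathcal D(P)$, where $P$ contains each $v$ independently with probability $y_v$. For $\theta\in[0,1]$, put
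\[M_u(\theta)=\max_{y\in[0,\theta]^V}\partial_u\phi(y).\]
This is nonnegative, because $\partial_u\phi(0)=\mathcal D(\{u\})\geq0$.

Fix $\theta$ and write $M_u$ for $M_u(\theta)$. If $y\in[0,\theta]^V$ is supported on $J$, then integrating from $0$ to $y$ gives $\phi(y)\leq\sum_{v\in J}M_v$. Now let $y\in[0,\theta]^V$ be arbitrary, and average Lemma \ref{lem:second} over the corresponding random $P\subseteq V\setminus\{u,w\}$. The average of $\mathcal D_u(P)$ is $\partial_u\phi$ evaluated at $y$ with its $w$-coordinate set to $0$, so it is at most $M_u$. We obtain $\partial_u\partial_w\phi(y)\geq0$ for non-neighbors, and for neighbors
\[\partial_u\partial_w\phi(y)\geq-\lambda_{uw}-o(1),\qquad\text{where }\lambda_{uw}=\frac{M_u+M_w}s+\frac1{s^2}\sum_{v\in N(u)\cup N(w)}M_v\geq0.\]
The $o(1)$ is uniform in $y$ and $\theta$.

Start at a point where $M_u$ is attained, and raise every coordinate to $\theta$. Since $\partial_u^2\phi=0$, this gives
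\[\partial_u\phi(\theta,\ldots,\theta)\geq M_u-\sum_{w\in N(u)}\lambda_{uw}-o(1).\]
A given $v$ belongs to $N(u)\cup N(w)$ for at most $2\Lambda^2$ ordered pairs of neighbors $(u,w)$. Summing over $u$,
\[\frac d{d\theta}\phi(\theta,\ldots,\theta)\geq\Big(1-\frac{2\Lambda}s-\frac{2\Lambda^2}{s^2}\Big)\sum_uM_u(\theta)-o(1)=\frac19\sum_uM_u(\theta)-o(1).\]
Hence $\mathcal D(V)\geq\frac19M-o(1)$, where $M=\int_0^1\sum_uM_u(\theta)\,d\theta\geq0$. On the other hand,
\[\mathcal D(B)=\int_0^1\sum_{u\in B}\partial_u\phi(\theta1_B)\,d\theta\leq M.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Lemma \ref{lem:global} gives $t(F)\leq(1+o(1))Z(F)$. For the reverse inequality we use induction on $|V|$, the empty case being trivial.

Fix $v\in V$ and put $B=N(v)$. Let $X$ now have law $\mu_{F-v}$, and let $\mathcal D$ be the corresponding set function. By induction $\mathcal D(V\setminus\{v\})=o(1)$, so Lemma \ref{lem:global} gives $\mathcal D(B)\leq o(1)$.

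The hypergraphs $F[B]$, $F[B+v]$ and $F[B+v]\cup_BF[B+v]$ have at most $3\Lambda^k$ edges, so $\Gamma$ factors on them. By Pinsker's inequality, the law of $X_B$ is within $o(1)$ of $\mu_{F[B]}$ in total variation. By Lemma \ref{lem:marginal}, the nonnegative variable $r_{F[B+v],B}(X_B)$ therefore tends to $1$ in probability. Thus
\[t(F)=t(F-v)\,\frac{t(F[B+v])}{t(F[B])}\,\E\,r_{F[B+v],B}(X_B)\geq(1-o(1))\frac{Z(F-v)\,Z(F[B+v])}{Z(F[B])}.\]
By \eqref{eq:glue}, the last fraction is $Z(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counts}]
Under the hypothesis, every $E$ with at most $16\Lambda^k$ edges has $c(E)=o(1)$, unless it is a single edge with no other vertices. So $\Gamma$ factors on all such $E$. The complete $k$-graph on $\Lambda+1$ vertices is one of them, and $F$ maps to it by greedy coloring. Hence eventually $t(F)>0$, and Theorem \ref{thm:local} applies. Covering subhypergraphs of $F$ have at most $\Lambda+1$ vertices, so $Z(F)=(1+o(1))p^{|F|}$.
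\end{proof}

We can now prove the main theorem.

\begin{mainagain}
For every $k$-graph $K$, $d(K)\leq\min\{d^*(K),\ 2^{k+4}\Delta(K)^k\}$.
\end{mainagain}
\begin{proof}
Let $d$ be either of the two bounds. Given $\epsilon$, take $\delta$ from Theorem \ref{thm:removal}. If no $\zeta$ works, there is a sequence of counterexamples $A\subseteq\Gamma$ with $\Gamma$ $(o(1),d)$-ccc. In each of them $\hom(K,\Gamma)>0$, so every $F$ with a homomorphism to $K$ has $t(F)>0$.

If $d=d^*(K)$, then $(*)$ follows from Lemma \ref{lem:cccfactors}, because $K_e$ is a union of two copies of $K^{+e}$. If $d=16(2\Delta(K))^k$, then $(*)$ follows from Lemma \ref{lem:cccfactors} and Theorem \ref{thm:local} with $\Lambda=2\Delta(K)$. Either way, Theorem \ref{thm:removal} gives a contradiction.
\end{proof}

\section{The Bounds are Sharp}\label{sec:lower}

\subsection{Counterexamples from Kernels}

A \emph{kernel} is a symmetric function $W:\Omega^k\to[0,\infty)$, where $\Omega$ is a finite probability space. We write $t(F,W)=\E\prod_{f\in F}W(x_f)$, where the $x_v$ are independent samples from $\Omega$.

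\begin{lemma}\label{lem:criterion}
Let $d\geq1$ and $c_0>0$. Suppose that for every $\eta\in(0,1)$ there is a sequence of pairs of kernels $W'\leq W$ such that:
\begin{enumerate}
\item[(a)] $t(F\cup_IF,W)\to1$ whenever $|F|\leq d$ and $I\subseteq V(F)$;
\item[(b)] eventually $0<t(K,W')\leq\eta\,t(K,W)$;
\item[(c)] eventually $t(K,W')^2\geq c_0\,t(K\cup_eK,W')$ for all $e\in K$.
\end{enumerate}
Then $d(K)>d$.
\end{lemma}
\begin{proof}
For each pair, choose $\kappa>0$ with $\kappa W\leq1$. Label $n$ vertices independently from $\Omega$, and give each $k$-set an independent uniform number in $[0,1]$. Put the $k$-set in $\Gamma$ if this number is below $\kappa W$, and in $A$ if it is below $\kappa W'$. By the second moment method, $t(F,\Gamma)\to\kappa^{|F|}t(F,W)$ and $t(F,A)\to\kappa^{|F|}t(F,W')$ in probability as $n\to\infty$.

Choose $n$ large enough for each pair, and fix a typical outcome. Since (a) includes the case $I=V(F)$, Lemma \ref{lem:converse} shows that the resulting sequence $\Gamma$ is $(o(1),d)$-ccc. Also $p=(1+o(1))\kappa$, and eventually $t(K,A)<2\eta\,t(K,\Gamma)$.

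Suppose $L\subseteq A$ meets every copy of $K$ in $A$, and let $\ell=k!\,|L|/n^k$. By Cauchy--Schwarz,
\[t(K,A)\leq\sum_{e\in K}\big(\ell\;t(K\cup_eK,A)\big)^{1/2}.\]
With (c), this gives $\ell\geq(1-o(1))c_0\kappa/|K|^2$. So eventually $|L|>c_0|\Gamma|/(2|K|^2)$. This bound does not depend on $\eta$, so $d$ does not suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2) and (3)]
Let $\Omega$ have two points, one of which is \emph{special} and has probability $\rho\to0$. Take $W'=1$. It is enough to find $W\geq1$ with $t(K,W)\to\infty$ and $t(F,W)\to1$ whenever $|F|\leq2d$.

For (2), suppose $1\leq d<D/2$, and choose $1/D<a<1/(2d)$. Let $W=\rho^{-a}$ on tuples with a special entry, and $W=1$ otherwise. If $|F|\leq 2d$, then $1\leq t(F,W)\leq1+|V(F)|\rho^{1-2da}$. On the other hand, $t(K,W)\geq\rho^{1-aD}$.

For (3), suppose $1\leq d<D^2/4$, and choose $2/D<a<1/\sqrt d$. Let $W=\rho^{-a}$ when both entries are special, and $W=1$ otherwise. If $|F|\leq2d$, then $j$ vertices of $F$ span at most $\min\{2d,j^2/2\}\leq j\sqrt d$ edges. So a given set of $j\geq1$ special vertices contributes at most $\rho^{j(1-a\sqrt d)}$ to $t(F,W)$. On the other hand, $t(K,W)\geq\rho^{|V(K)|(1-aD/2)}$.
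\end{proof}

\subsection{Detecting a Complete Hypergraph}

From now on, $K$ is the complete $k$-graph on $[m]$, with $m>k$. The plan is to hide a sign on each edge of $\Gamma$, in such a way that the product of the signs on a copy of $K$ is almost determined, while no other relation holds. Small configurations will be unable to detect this.

A \emph{colored} $k$-graph is an $F$ together with a map $\pi:V(F)\to[m]$ which is injective on every edge. We first find functions which respond to $K$ more strongly than to any other colored hypergraph.

\begin{lemma}\label{lem:phase}
For each large prime $q$ there are a finite probability space $\Omega_q$ and functions $\chi_e:\Omega_q^e\to\{z\in\mathbb{C}:|z|=1\}$, for $e\in K$, with the following property. Fix a nonempty colored $F$ without isolated vertices, and signs $\varepsilon\in\{\pm1\}^F$. Then
\[\E\prod_{f\in F}\chi_{\pi f}^{\varepsilon_f}=
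\begin{cases}1/q&\text{if $\pi$ is an isomorphism onto $K$ and $\varepsilon$ is constant,}\\ O_F(q^{-2})&\text{otherwise,}\end{cases}\]
where the factor indexed by $f$ is evaluated at the variables of $f$.
\end{lemma}
\begin{proof}
Write $(x_1+\cdots+x_m)^k=\sum_{e\in K}P_e(x_e)$ as follows. For each monomial, divide its coefficient among the edges containing its support, in proportion to distinct powers of $2$. Then no nontrivial combination of the shares of one monomial, with coefficients in $\{0,\pm1\}$, vanishes.

Each $i\in[m]$ lies in $b=\binom{m-1}{k-1}\geq2$ edges $e$. Assign to them the integers $1,2,\ldots,2^{b-2},-(2^{b-1}-1)$, calling these $a_{e,i}$. A $\{0,\pm1\}$-combination of these integers vanishes exactly when all its coefficients are equal.

Let $\Omega_q=(\mathbb{Z}/q^2\mathbb{Z})^2$ with the uniform measure, and write its points as $(x,y)$. Let $\xi$ be the character $\xi(j)=\exp(2\pi\sqrt{-1}\,j/q^2)$. For large $q$ the coefficients of $P_e$ make sense modulo $q^2$, and we set
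\[\chi_e=\xi\Big(P_e(x_e)+\sum_{i\in e}a_{e,i}y_i\Big).\]
The expectation in the statement is the product of an average over $y$ and the average $\E\,\xi(P(x))$, where $P=\sum_{f\in F}\varepsilon_fP_{\pi f}(x_f)$. Replacing $x$ by $x+qx'$ and averaging over $x'$ gives
\begin{equation}\label{eq:stationary}
\E\,\xi(P(x))=\E\,\xi(P(x))\,1_{\nabla P(x)\equiv0\ (\mathrm{mod}\ q)}.
\end{equation}

Suppose first that $\pi$ is injective. The average over $y$ is zero unless, at each vertex of $F$, all $b$ possible edges are present with the same sign. That forces $F\cong K$ and $\varepsilon$ constant. In this case the average over $y$ is $1$ and $P=\pm(\sum x_i)^k$. The condition in \eqref{eq:stationary} says that $q$ divides $\sum x_i$, and then $q^2$ divides $P$. So the expectation is $1/q$.

Now suppose that two vertices have the same color.

\begin{claim}
The partial derivatives of $P$ have no nonconstant common factor.
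\end{claim}
\begin{proof}
Every $\partial_uP$ is nonzero, because for $f\ni u$ the monomial $\prod_{v\in f}x_v$ has coefficient $\pm k!$. Suppose $R$ is a nonconstant common factor, and let $I$ be the set of vertices whose variables occur in $R$. If $u\neq v$ have the same color, then $\partial_uP$ does not involve $x_v$, so $v\notin I$. Thus each vertex of $I$ is alone in its color, and $I\neq V(F)$.

By Euler's identity $R$ divides $P$, so $R$ is homogeneous. Hence $P$ vanishes identically when we set $x_I=0$.

Choose an edge $f$ for which $S=f\setminus I$ is maximal under inclusion. Then $S\neq\emptyset$. Take a monomial of degree $k$ with support exactly $S$. Every edge $f'\supseteq S$ has $f'\setminus I=S$, so these edges have distinct color sets. The coefficient of our monomial in $P$ is therefore a nontrivial signed sum of distinct shares, and is nonzero. This monomial survives when $x_I=0$, a contradiction.
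\end{proof}

So the fixed variety $\nabla P=0$ has codimension at least $2$. It therefore contains an $O_F(q^{-2})$ proportion of the points modulo $q$ (see \cite[Lemma 1]{LW}), and \eqref{eq:stationary} finishes the proof.
\end{proof}

For a signing $\sigma:F\to\{\pm1\}$ and a copy $Q$ of $K$ in $F$, write $\sigma(Q)=\prod_{f\in Q}\sigma(f)$.

\begin{lemma}\label{lem:realize}
Let $0<\eta<1$. There is a sequence of finite probability spaces $\Omega$ and functions $W_e^+,W_e^-:\Omega^e\to[0,\infty)$, for $e\in K$, such that for every colored $F$ and every signing $\sigma$,
\[\E\prod_{f\in F}W_{\pi f}^{\sigma(f)}\longrightarrow\prod_Q\big(1-(1-\eta)\sigma(Q)\big),\]
where $Q$ ranges over the copies of $K$ in $F$.
\end{lemma}
\begin{proof}
Let $a_e:\{\pm1\}\to[-1,1]$ be any functions, and consider the nonnegative functions $1+a_e(\pm1)\operatorname{Re}\chi_e$ on $\Omega_q^e$. Expanding the product and applying Lemma \ref{lem:phase},
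\[\E\prod_{f\in F}\big(1+a_{\pi f}(\sigma(f))\operatorname{Re}\chi_{\pi f}\big)=1+\frac{2^{1-|K|}}q\sum_Q\prod_{f\in Q}a_{\pi f}(\sigma(f))+O_F(q^{-2}).\]
Given $\lambda>0$, take the tensor power with $\lfloor\lambda2^{|K|-1}q\rfloor$ factors. This raises the expectation to that power, so as $q\to\infty$ it tends to $\exp\big(\lambda\sum_Q\prod_{f\in Q}a_{\pi f}(\sigma(f))\big)$.

Take $a_e=1$ for all $e$, or take $a_e$ to be the identity for all $e$, and in either case change the sign of one $a_e$. The limits are $\prod_Qe^{-\lambda}$ and $\prod_Qe^{-\lambda\sigma(Q)}$ respectively. There are $\lambda_0,\lambda_1>0$ with $1-(1-\eta)\tau=e^{-\lambda_0-\lambda_1\tau}$ for $\tau=\pm1$. The tensor product of the two corresponding constructions is as required.
\end{proof}

\subsection{The Smallest Relation Among Copies}

The signs become visible when several copies of $K$ cancel around a vertex. We show that this takes $d^*(K)$ edges.

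\begin{lemma}\label{lem:cycle}
Let $F$ be colored, and let $\mathcal Y$ be a nonempty set of copies of $K$ in $F$, all containing a vertex $v$. If each edge containing $v$ lies in an even number of members of $\mathcal Y$, then $|F|\geq d^*(K)$.
\end{lemma}
\begin{proof}
We may assume $v$ has color $m$. Regard members of $\mathcal Y$ as tuples of vertices indexed by their colors. For $J\subseteq[m-1]$, let $\mathcal Y_J$ be the set of $J$-tuples which are the restriction of an odd number of members. Then $\mathcal Y_{[m-1]}\neq\emptyset$. By hypothesis $\mathcal Y_J=\emptyset$ when $|J|=k-1$, and hence also when $|J|<k-1$.

Choose a minimal $J$ with $\mathcal Y_J\neq\emptyset$, so that $|J|\geq k$. By minimality, for each tuple in $\mathcal Y_J$ and each $j\in J$, some other tuple in $\mathcal Y_J$ differs from it only in coordinate $j$. This property passes to the projection onto any $J'\subseteq J$. By induction on $|J'|$, a nonempty set of $J'$-tuples with this property has at least $2^{|J'|}$ elements.

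So for each $e\in K$, at least $2^{|e\cap J|}$ edges of $F$ have color set $e$. Since $J$ contains an edge of $K$, we get $|F|\geq\sum_{e\in K}2^{|e\cap J|}\geq d^*(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
By Theorem \ref{thm:main}, it is enough to verify the conditions of Lemma \ref{lem:criterion} for $d=d^*(K)-1$. Given $\eta$, take the functions of Lemma \ref{lem:realize} and work on $[m]\times\Omega$, the first coordinate being a uniformly random color. On a $k$-tuple whose colors are distinct and form the set $e$, put
\[W=\tfrac12(W_e^++W_e^-),\qquad W'=\tfrac12W_e^+.\]
On all other tuples, put $W=1$ and $W'=0$.

For any $k$-graph $E$, apply Lemma \ref{lem:realize} to the edges of $E$ which receive distinct colors. This gives
\[t(E,W)\longrightarrow\E_\pi\E_\sigma\prod_Q\big(1-(1-\eta)\sigma(Q)\big),\]
where $\pi:V(E)\to[m]$ and the signing $\sigma$ are uniform, and $Q$ ranges over the copies of $K$ whose vertices have distinct colors. Expand the product. A set $\mathcal Z$ of copies survives the average over $\sigma$ only if it covers every edge an even number of times.

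Let $E=F\cup_IF$ with $|F|\leq d$, and suppose a nonempty $\mathcal Z$ survives. If some member of $\mathcal Z$ has a vertex outside $I$, call that vertex $v$. Otherwise let $v$ be any vertex of a member. In both cases, the members containing $v$ lie in a single copy of $F$, because any two vertices of $K$ are neighbors. Lemma \ref{lem:cycle} then gives $|F|\geq d^*(K)$, a contradiction. So only $\mathcal Z=\emptyset$ survives, and (a) holds.

In particular $t(K,W)\to1$, since $|K|\leq d$. With $\alpha=m!/m^m$, Lemma \ref{lem:realize} also gives
\[t(K,W')\to\alpha\,2^{-|K|}\eta,\qquad\limsup t(K\cup_eK,W')\leq2^{1-2|K|}\eta^2,\]
because $K\cup_eK$ has $2|K|-1$ edges and contains exactly two copies of $K$. Thus (b) holds, and (c) holds with $c_0=\alpha^2/4$.
\end{proof}

\section{Conclusion}

We have determined $d(K)$ exactly for complete hypergraphs, and up to an absolute constant factor for regular graphs. For a general $K$, our bounds determine it only up to a power, namely
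\[\frac{\Delta(K)}{2(k-1)}\leq d(K)\leq2^{k+4}\Delta(K)^k.\]
The first gap to close is for graphs with very unequal degrees, where one could try blowing up the two vertices in Lemma \ref{lem:second} by different amounts.

It would also be interesting to find the best constant in the degree bound. For graphs of maximum degree $\Delta$, the largest value of $d(K)$ lies between $\binom{\Delta+3}2-2$ and $64\Delta^2$ when $\Delta\geq2$. We do not know whether the complete graph is the worst case.

\end{document}
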